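# Convergence of quasi-static capillary drops

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By a theorem of Serrin [S], a thin drop at rest on a homogeneous plane is round. Feldman and Kim [FK] proved a dynamic version: a moving drop approaches the round shape if its initial wetted set satisfies a strong form of star-shapedness. Feldman [F] obtained an exponential rate for solutions that are assumed to remain uniformly regular. A general drop may split, merge or enclose dry patches. To our knowledge its long time behavior has remained open, even in the physical dimension $n=2$. We determine it for every bounded initial set and every $n\ge2$: the wetted set converges to a fixed finite union of equal balls.

The starting point is an idea of Preiss and Toro [PT], which builds on work of Lewis and Vogel [LV]. The gradient of the potential is subharmonic, and near the boundary it is bounded by the free boundary data, whether or not the boundary is flat. In [PT] the data is the Poisson kernel, which is uniformly close to a constant. Here it is given by the speed of the contact line, which is small only in $L^2$ and only at most times. We show that this is enough for a Łojasiewicz inequality, which remains valid near configurations of touching balls.

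Fix a volume $m>0$. The wetted set $\Omega(t)\subset\mathbb R^n$, the height $u$, and the outward normal velocity $V$ of $\partial\Omega(t)$ are related by
$$
-\Delta u=\lambda(t)\ \text{ in }\Omega(t),\qquad \int u=m,\qquad u=0\ \text{ and }\ V=|\nabla u|^2-1\ \text{ on }\partial\Omega(t). \tag{1.1}
$$
Let $\omega_n$ be the volume of the unit ball, and put $\rho_N=\big((n+2)m/(N\omega_n)\big)^{1/(n+1)}$. We recall the description of the equilibria and then give its dynamic counterpart.

**Theorem 1.1 [S].** *A bounded open set of class $C^2$ which is stationary for (1.1) is a union of $N$ disjoint balls of radius $\rho_N$, for some $N\ge1$.*

**Theorem 1.2.** *Let $\Omega(t)$ be a flat flow for (1.1) which starts from a nonempty bounded open set. There is a union $\Omega_\infty$ of $N$ disjoint open balls of radius $\rho_N$ such that $|\Omega(t)\triangle\Omega_\infty|\le Ct^{-1/n}$ for almost every $t>0$.*

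Flat flows are the limits of the implicit time discretization of [ATW] and [LS], and they continue through changes of topology. Grunewald and Kim [GK] introduced a version of this scheme for (1.1). We do not study the passage to the limit in the motion law, and we do not claim that the rate is optimal. Smooth solutions that stay in a bounded region satisfy the same conclusion (Corollary 5.3).

Several other tools come from earlier work. The function $|\nabla u|^2+\frac{2\lambda}{n}u$ is Weinberger's [W], and the integral identities attached to it appear in [F] and [MP]. Figalli and Zhang [FZ] combined it with a gradient bound to prove Serrin's theorem in rough domains. Unions of balls were identified as limits of almost stationary smooth sets in [BNST]. Our density estimates follow Alt and Caffarelli [AC], and the use of reflections follows [FK]. The plan of applying a static inequality at the good steps of a discrete flow comes from work on volume preserving mean curvature flow ([JN], [JMPS]). The main new step is Lemma 4.3. It bounds the excess energy by a power greater than one of the speed, and this prevents the drops from drifting.

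Section 2 contains the definitions and the precise form of the main theorem. In section 3 we bound the gradient by the discrete speed and deduce integral estimates for one step of the scheme. In section 4 we prove the Łojasiewicz inequality and the main theorem. Section 5 treats the height function, criteria for a single limiting drop, and smooth solutions.

## 2. Preliminaries

Throughout, $n\ge2$, $B_r=B(0,r)$ and $s_\pm=\max\{\pm s,0\}$.

**Definition 2.1.** For a nonempty bounded open set $\Omega$, let $u_\Omega$ minimize $\int|\nabla u|^2$ among $u\in H^1_0(\Omega)$ with $\int u=m$. We extend it by zero. The *energy* of $\Omega$ is
$$E(\Omega)=\int|\nabla u_\Omega|^2+|\Omega|.$$
An *$N$-drop* is a union of $N$ disjoint open balls of radius $\rho_N$. The balls may touch.

We have $-\Delta u_\Omega=\lambda$ in $\Omega$, where $\lambda m=\int|\nabla u_\Omega|^2$. On an $N$-drop with centers $z_i$,
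$$u_\Omega=\sum_i\frac{(\rho_N^2-|x-z_i|^2)_+}{2\rho_N},\qquad E(\Omega)=E_N:=\frac{2(n+1)m}{\rho_N}=N^{1/(n+1)}E_1 .$$

**Definition 2.2.** Let $\Omega_0$ be a nonempty bounded open set and let $h>0$. Given $\Omega_k$, put
$$d_k=\operatorname{dist}(\cdot,\Omega_k)-\operatorname{dist}(\cdot,\Omega_k^c),\qquad g_k=(1+d_k/h)_+ .$$
Let $u_{k+1}$ be any minimizer of
$$
\int|\nabla u|^2+\int_{\{u>0\}}g_k\qquad\text{among }u\in H^1(\mathbb R^n)\text{ with } u\ge0,\ \int u=m. \tag{2.1}
$$
Set $\Omega_{k+1}=\{u_{k+1}>0\}$. The *dissipation* of this step is
$$D_{k+1}=h^{-2}\int_{\Omega_{k+1}\triangle\Omega_k}|d_k| .$$

A minimizing sequence for (2.1) is bounded in $H^1$. It loses no mass at infinity, because $g_k\to\infty$ there. Thus minimizers exist. We show in section 3 that $\Omega_{k+1}$ is bounded and open and contains $\{d_k<-h\}$. It follows that $\Omega_{k+1}$ minimizes the usual functional $E(\Omega)+h^{-1}\int_{\Omega\triangle\Omega_k}|d_k|$.

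**Definition 2.3.** Put $\Omega^h(t)=\Omega_{\lfloor t/h\rfloor}$. A family of measurable sets $\Omega(t)$ is a *flat flow* starting from $\Omega_0$ if, for some sequence $h_j\to0$, we have $|\Omega^{h_j}(t)\triangle\Omega(t)|\to0$ for almost every $t>0$.

From now on $\Omega_0\subset B_{R_0}$ and $\Lambda=E(\Omega_0)$. Unless we say otherwise, $c$ and $C$ denote positive constants which depend only on $n,m,R_0,\Lambda$. The step $h$ is small in terms of the same quantities.

**Theorem 2.1.** *Flat flows starting from $\Omega_0$ exist. For each of them there are an integer $N$ with $E_N\le E(\Omega_0)$, an $N$-drop $\Omega_\infty$, and a constant $C_*$ depending on the flow, such that*
$$|\Omega(t)\triangle\Omega_\infty|\le C_*t^{-1/n}\qquad\text{for almost every }t>0 .$$

## 3. Rough geometric properties

We study one step of the scheme. The Main Lemma bounds the gradient at the boundary by the discrete speed $d_k/h$. Combined with density estimates, it shows that a step of small dissipation almost solves Serrin's problem in an integral sense.

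Assume that $\Omega_k$ is bounded and open and that $E(\Omega_k)\le\Lambda$. Lemma 3.2 will close this induction. We write $d,g,u,\Omega,D$ for $d_k,g_k,u_{k+1},\Omega_{k+1},D_{k+1}$.

**Main Lemma.** *For every $x_0\in\partial\Omega$,*
$$\limsup_{\Omega\ni x\to x_0}|\nabla u(x)|^2\le g(x_0). \tag{3.1}$$

Put $\lambda=m^{-1}\int|\nabla u|^2$. Comparison with $u_{\Omega_k}$ gives $\lambda\le\Lambda/m$. Let
$$\mathcal J(w)=\int(|\nabla w|^2-2\lambda w),\qquad G(w)=\int_{\{w>0\}}g.$$
If $w\ge0$ has integral $m'>0$, then $mw/m'$ is admissible in (2.1). Since $m'^2/m\ge2m'-m$, we obtain
$$
\mathcal J(u)-\mathcal J(w)\le(m'/m)^2\,\big(G(w)-G(u)\big). \tag{3.2}
$$
The choice $w=(u-s\varphi)_+$, with $\varphi\ge0$ and $s\downarrow0$, gives $\Delta u+\lambda\ge0$. We define $u$ at every point as the limit of its averages. The mean value inequality then gives $u\le C$.

The competitors in the next proof are bounded by a constant and agree with $u$ outside a ball. We fix $r_0\in(0,1)$ so that they satisfy $1/2\le m'/m\le2$ when the radius of that ball is at most $r_0$.

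**Lemma 3.1.**

*(a) The function $u$ is locally Lipschitz, $\Omega$ is open, and $-\Delta u=\lambda$ in $\Omega$. If $x_0\notin\Omega$, then $\int_{B(x_0,r)\setminus\Omega}g>0$ for all $r>0$. In particular $\{d<-h\}\subset\Omega$.*

*(b) Let $x_0\notin\Omega$, $8r\le r_0$ and $\gamma\ge1$. If $g\le\gamma^2$ on $B(x_0,8r)$, then $|\nabla u|\le C\gamma$ a.e. on $B(x_0,r)$.*

*(c) There is $c_0>0$ with the following property. If $r\le\min\{r_0,c_0\gamma\}$, and if $g\ge\gamma^2$ and $u\le c_0\gamma r$ on $B(x_0,r)$, then $u=0$ on $B(x_0,r/2)$.*

**Proof.** Let $B$ be a ball of radius $s\le r_0$. Let $w$ solve $-\Delta w=\lambda$ in $B$, with $w=u$ outside $B$. Then $w\ge u$, and $w>0$ in $B$. By (3.2),
$$
\int_B|\nabla(w-u)|^2\le4\int_{B\cap\{u=0\}}g. \tag{3.3}
$$
Let $\bar u$ be the mean of $u$ on $\partial B$. Poisson's formula gives $w\ge c\,\bar u\operatorname{dist}(\cdot,\partial B)/s$. By Hardy's inequality, the left side of (3.3) is at least $c(\bar u/s)^2|B\cap\{u=0\}|$. Hence either $u=w$ in $B$, or $\bar u\le Cs\sup_B\sqrt g$.

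If $u$ is positive at the center of $B$ and $s$ is small, the first alternative holds. Thus $\Omega$ is open and the equation holds there. If $u$ vanishes at the center, the first alternative fails. Then the right side of (3.3) is positive, and $u\le Cs(\sup_B\sqrt g+s)$ on the concentric ball of radius $s/2$.

Given $x\in\Omega$ near $\partial\Omega$, apply the last bound at a nearest point of $\Omega^c$, with $s=4\operatorname{dist}(x,\Omega^c)$. The interior gradient estimate then gives (a) and (b).

For (c), put $B'=B(x_0,r/2)$. Let $\psi$ vanish on $B'$, equal $c_0\gamma r$ on $\partial B(x_0,r)$, and solve $-\Delta\psi=\lambda$ in between. Then $|\nabla\psi|\le Cc_0\gamma$ on $\partial B'$. Use (3.2) with $w=\min\{u,\psi\}$ in $B(x_0,r)$. The annulus contributes at least $-2\int_{\partial B'}u|\nabla\psi|$ to the left side. By the trace inequality,
$$
\int_{B'\cap\Omega}\Big(|\nabla u|^2+\frac{\gamma^2}4\Big)\le2\lambda\int_{B'}u+Cc_0\gamma\int_{\partial B'}u\le Cc_0\int_{B'\cap\Omega}\big(\gamma|\nabla u|+\gamma^2\big).
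$$
For small $c_0$ this forces $B'\cap\Omega=\emptyset$. ∎

The next proof is a blow-up form of the argument in [LV] and [PT]. For minimizers of the Alt–Caffarelli functional, compare [AC, Theorem 6.3].

**Proof of the Main Lemma.** Let $M$ be the left side of (3.1). It is finite by Lemma 3.1, and we may assume that it is positive. Choose $x_i\to x_0$ with $|\nabla u(x_i)|\to M$. Let $y_i$ be a point of $\partial\Omega$ nearest to $x_i$, and put $r_i=|x_i-y_i|$.

Along a subsequence, $(x_i-y_i)/r_i$ converges to a unit vector, which we take to be $e_n$. Also $u(y_i+r_ix)/r_i$ converges locally uniformly to an $M$-Lipschitz function $U\ge0$ with $U(0)=0$. This function is harmonic in $\{U>0\}$ and in $B(e_n,1)$, and $|\nabla U(e_n)|=M$.

The subharmonic function $|\nabla U|^2$ thus has an interior maximum. Hence $U$ is affine on the component of $\{U>0\}$ which contains $B(e_n,1)$, and so $U=Mx_n$ for $x_n\ge0$. The function $U-M(x_n)_+$ is nonnegative, and harmonic where it is positive. It is therefore subharmonic, and $\Delta U\ge M\mathcal H^{n-1}|_{\{x_n=0\}}$.

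Let $\phi\ge0$ be Lipschitz with compact support. Apply (3.2) to $w=u+r_i\phi((\cdot-y_i)/r_i)$, divide by $r_i^n$, and let $i\to\infty$. Since $m'/m\to1$, we get
$$
2M\int_{\{x_n=0\}}\phi-\int|\nabla\phi|^2\le g(x_0)\,|\{\phi>0,\ x_n\le0\}| .
$$
Take $\phi=(s\varphi-M(x_n)_-)_+$, where $0\le\varphi\in C_c^\infty$ and $\int_{\{x_n=0\}}\varphi=1$. As $s\downarrow0$, the inequality becomes $2Ms-Ms\le g(x_0)s/M+o(s)$. Hence $M^2\le g(x_0)$. ∎

Write $x\prec y$ if $|x-a|<|y-a|$ for all $a\in\overline B_{R_0}$.

**Lemma 3.2.** *For every $k\ge0$,*
$$E(\Omega_{k+1})+hD_{k+1}\le E(\Omega_k), \tag{3.4}$$
$$x\prec y,\quad y\in\Omega_k\quad\Longrightarrow\quad x\in\Omega_k. \tag{3.5}$$
*Moreover $\Omega_k\subset B_R$ for a constant $R\ge1$, and $c\le\lambda\le C$.*

**Proof.** We have $g=1+d/h$ on $\Omega\triangle\Omega_k$. Comparing $u$ with $u_{\Omega_k}$ gives
$$\int|\nabla u|^2+|\Omega|+hD\le E(\Omega_k).$$

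Property (3.5) is vacuous for $k=0$. Assume it for $\Omega_k$. Let $H$ be an open half-space containing $\overline B_{R_0}$, and let $\sigma$ be the reflection in $\partial H$. By (3.5), $\sigma$ maps $\Omega_k\setminus H$ into $\Omega_k$. Comparing distances to $\Omega_k$ and to its complement, we find that $d(x)\le d(\sigma x)$ on $H$. Thus $d(x)\le d(y)$ whenever $x\prec y$.

This inequality is strict. Indeed, the relation $\prec$ is open, so equality would make $x$ a local maximum and $y$ a local minimum of $d$. But $d$ has no local maximum in $\{d<0\}$ and no local minimum in $\{d\ge0\}$.

Replace $u$ by $\max\{u,u\circ\sigma\}$ in $H$ and by $\min\{u,u\circ\sigma\}$ outside $H$. This preserves the mass and the Dirichlet integral. It lowers $G$ by
$$\int_S(g\circ\sigma-g),\qquad S=\{x\in H\setminus\Omega:\ \sigma x\in\Omega\}.$$
The integrand is positive, because $d\ge-h$ on $S$. Hence $|S|=0$. By Lemma 3.1(a), $\Omega^c$ has positive measure near each of its points, so $S$ is empty. This proves (3.5) for $\Omega$.

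If $y\in\Omega$ and $|y|>2R_0$, then (3.5) gives $B(0,|y|-2R_0)\subset\Omega$. Since $|\Omega|\le\Lambda$, this bounds $|y|$. Consequently $u=u_\Omega$, and (3.4) follows. The lower bound on $\lambda$ follows from $|\Omega|\le\Lambda$ and the Faber–Krahn inequality. ∎

For a regular value $s>0$ of $u$, let
$$\mu_s=|\nabla u|\,\mathcal H^{n-1}|_{\{u=s\}}=\Delta(u-s)_++\lambda\chi_{\{u>s\}}.$$
As $s\to0$ these measures converge weakly to $\mu=\Delta u+\lambda\chi_\Omega$. Thus $\mu$ is a nonnegative measure on $\partial\Omega$, of mass $\lambda|\Omega|\le C$. We put $v=g-1$. On $\partial\Omega$ we have $v=d/h\ge-1$.

**Lemma 3.3.** *There is a constant $\kappa\in(0,1/32]$ such that the following hold for $x_0\in\partial\Omega$:*
$$\mu(B(x_0,r))\le C\big(1+|v(x_0)|+r/h\big)^{1/2}r^{n-1}\qquad\text{for all }r>0, \tag{3.6}$$
$$\mu(B(x_0,r))\ge cr^{n-1}\qquad\text{if }v(x_0)\ge-\tfrac12\text{ and }r\le\kappa\max\{h,d(x_0)\}, \tag{3.7}$$
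$$\int_{B(x_0,|d(x_0)|)\cap(\Omega\triangle\Omega_k)}|d|\ \ge\ c\,|d(x_0)|^{n+1}. \tag{3.8}$$

**Proof.** For $16r\le r_0$, estimate (3.6) follows from Lemma 3.1(b) on testing $\mu$ with a cutoff function. For larger $r$ it follows from the bound on the total mass.

Take $\kappa=\min\{1/32,\ r_0/(16R)\}$. Let $x_0$ and $r$ be as in (3.7), and put $B=B(x_0,r)$ and $\gamma^2=1+|v(x_0)|$. Then $8r\le r_0$ and $r\le\sqrt h\,\gamma$. Also $\gamma^2/8\le g\le2\gamma^2$ on $B(x_0,8r)$. Lemma 3.1 gives
$$|\nabla u|\le C\gamma\ \text{ on }B,\qquad\sup_{B(x_0,r/2)}u\ge c\gamma r. \tag{3.9}$$
In particular $|B\cap\Omega|\ge cr^n$.

Let $w$ be as in (3.3). By Harnack's inequality and (3.9), $w-u\ge c\gamma r$ on a ball of radius $cr$ about $x_0$. Poincaré's inequality gives
$$
c\gamma^2r^n\le\int_B|\nabla(w-u)|^2=\int_B(w-u)\,d(\Delta u+\lambda)\le C\gamma r\,(\mu(B)+r^n).
$$
This proves (3.7). Together with (3.3) it also gives $|B\setminus\Omega|\ge cr^n$. On $B(x_0,\kappa|d(x_0)|)$ the function $d$ has constant sign and is comparable to $d(x_0)$. So (3.8) holds when $v(x_0)\ge-1/2$.

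Now suppose that $v(x_0)<-1/2$, and put $r=\kappa|d(x_0)|$. We need to show that $|B(x_0,r)\setminus\Omega|\ge cr^n$. Move from $x_0$ a distance $r/4$ towards a nearest point of $\partial\Omega_k$, and call the new point $y$. On $B(y,r/8)$ we have $g\ge r/(8h)\ge\kappa/16$. By Lemma 3.1(c), either $u=0$ on $B(y,r/16)$, or (3.9) holds with $\gamma=1$. In the first case we are done. In the second, the preceding argument applies. ∎

The next two lemmata use covering arguments in the manner of [LS].

**Lemma 3.4.** *For $k\ge1$ and $0<\varepsilon\le\kappa$,*
$$|\Omega_{k+1}\triangle\Omega_k|\le Ch(\varepsilon+D_k)+\varepsilon^{-1}hD_{k+1}. \tag{3.10}$$
*Moreover, $\Omega_k$ differs in measure by at most $Ch(1+D_k)$ from a subset of $B_{R+1}$ of perimeter at most $C(1+D_k)$.*

**Proof.** Apply Lemma 3.3 to the step which produces $\Omega_k$, and take maximal separated subsets of $\partial\Omega_k$. By (3.7), the part where $v\ge-1/2$ is covered by at most $C(\varepsilon h)^{1-n}$ balls of radius $2\varepsilon h$. By (3.8), the rest is covered by at most $CD_kh^{1-n}$ balls of radius $2h$. Hence
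$$|\{|d_k|\le\varepsilon h\}|\le Ch(\varepsilon+D_k).$$
The part of $\Omega_{k+1}\triangle\Omega_k$ where $|d_k|>\varepsilon h$ has measure at most $hD_{k+1}/\varepsilon$. This proves (3.10). For the last assertion, take $\varepsilon=\kappa$ and add the covering balls to $\Omega_k$. ∎

Define
$$F=\Big(1-|\nabla u|^2-\frac{2\lambda}nu\Big)\chi_\Omega,\qquad A=\Big(D^2u+\frac\lambda nI\Big)\chi_\Omega .$$
In $\Omega$ we have $\operatorname{tr}A=0$, $\operatorname{div}A=0$ and $-\Delta F=2|A|^2$. Both $F$ and $A$ vanish for an $N$-drop.

**Lemma 3.5.** *If $\delta\ge C(\sqrt D+D)$, then*
$$\int F_-^2\le\delta^2,\qquad\int|F|+\int u|A|^2\le\delta. \tag{3.11}$$
*Moreover, there are a function $f_1$ and a vector field $f_2$ such that, as distributions in $\mathbb R^n$,*
$$\nabla(F+f_1)+2\operatorname{div}(uA)=f_2,\qquad\|f_1\|_{L^1}\le\delta^2,\quad\|f_2\|_{L^1}\le\delta. \tag{3.12}$$

**Proof.** Consider the balls $B(x,|d(x)|)$ with $x\in\partial\Omega$ and $d(x)\ne0$. By Vitali's lemma there is a disjoint subfamily $B(x_j,r_j)$ such that the balls $B(x_j,5r_j)$ cover their union. Put $v_j=|v(x_j)|=r_j/h$. By (3.8), (3.7) and the Cauchy–Schwarz inequality,
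$$\sum v_j^2r_j^{n-1}\le CD,\qquad\sum r_j^{n-1}\le C(1+D),\qquad\sum v_jr_j^{n-1}\le C(\sqrt D+D).$$

Let $\Phi(s)=(1+s_+^2)^{1/2}-1$. This function is convex, nondecreasing, and comparable to $s_+^2/(1+s_+)$. Let
$$\tilde v=h^{-1}\operatorname{sgn}(d)\,\big(|d|-2\operatorname{dist}(\cdot,\partial\Omega)\big)_+ .$$
It is Lipschitz with $|\nabla\tilde v|\le3/h$, it equals $v$ on $\partial\Omega$, and it vanishes outside the balls $B(x_j,5r_j)$. On the $j$-th of these balls $|d|\le6r_j$. Using (3.6), we obtain
$$
\int\Phi(v)\,d\mu+\int|\tilde v|\le CD,\qquad\int v_+\,d\mu+\int|\nabla\tilde v|\le C(\sqrt D+D). \tag{3.13}
$$

We now apply the Main Lemma. For $\Psi\in C^{1,1}_{\rm loc}(\Omega)$ and a regular value $s>0$, Green's formula reads
$$\int\Psi\,d\mu_s=\lambda\int_{\{u>s\}}\Psi+\int(u-s)_+\Delta\Psi. \tag{3.14}$$
Take $\Psi=\Phi(-F)$, which is nonnegative and subharmonic. Both terms on the right are then nonnegative and nonincreasing in $s$. By (3.1), the upper limit of $-F$ at each boundary point is at most $v$. Since $\mu_s\to\mu$, it follows that
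$$\lambda\int_\Omega\Psi\le\int\Phi(v)\,d\mu,\qquad\int\Psi\,d\mu_s\le\int\Phi(v)\,d\mu .$$
Integrating the second inequality over $0<s<\max u$ gives $\int\Psi|\nabla u|^2\le CD$. Therefore
$$\int F_-^2\le C\int_\Omega\Psi\,(1+|\nabla u|^2)\le CD. \tag{3.15}$$
In the same way, (3.14) with $\Psi=-F$ gives
$$2\int u|A|^2\le\int v\,d\mu+\lambda\int F. \tag{3.16}$$

Next let $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, and use $w=u\circ(\mathrm{id}+s\xi)^{-1}$ in (3.2). Differentiating at $s=0$, we get
$$
\int_\Omega\big(T:D\xi+\operatorname{div}(v\xi)\big)=0,\qquad T=(1+|\nabla u|^2-2\lambda u)I-2\nabla u\otimes\nabla u. \tag{3.17}
$$
We may replace $v$ by $\tilde v$ here, because their difference is Lipschitz and vanishes on $\partial\Omega$.

Since $u$ is Lipschitz, interior estimates show that $uD^2u$ is bounded in $\Omega$. Hence $u^2\in W^{2,\infty}(\mathbb R^n)$. A direct computation gives
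$$T\chi_\Omega=FI+2uA+\big(\Delta(u^2)I-D^2(u^2)\big).$$
The last tensor is divergence free. This proves (3.12) with $f_1=\tilde v\chi_\Omega$ and $f_2=\chi_\Omega\nabla\tilde v$.

Finally, test (3.12) with a field equal to $x$ on $B_R$. As $A$ is traceless, $|\int F|\le C(\sqrt D+D)$. Together with (3.15) and (3.16), this gives (3.11). ∎

## 4. Fine geometric properties

In this section we prove Theorem 2.1. We first name the properties obtained so far. The three lemmata that follow use nothing else about the scheme.

**Definition 4.1.** Let $\delta>0$. An open set $\Omega\subset B_R$ with $E(\Omega)\le\Lambda$ is *$\delta$-balanced* if $u=u_\Omega$ is Lipschitz in $\mathbb R^n$ and satisfies (3.11) and (3.12). No bound on the Lipschitz constant is assumed.

For such a set we again have $c\le\lambda\le C$ and $u\le C$, and $\Delta u+\lambda\chi_\Omega$ is a nonnegative measure of mass $\lambda|\Omega|$.

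**Lemma 4.1.** *Let $\Omega_j$ be $\delta_j$-balanced, with $\delta_j\to0$. Along a subsequence, $\Omega_j$ converges in measure to an $N$-drop $\Omega_*$, and $u_{\Omega_j}\to u_{\Omega_*}$ in $H^1$. In particular $E(\Omega_j)\to E_N$.*

**Lemma 4.2.** *If $\Omega$ is $\delta$-balanced and $\delta\le1$, then $\int F^2\le C\delta^{(n+2)/(n+1)}$.*

**Lemma 4.3.** *There is $\delta_0>0$ with the following property. If $\Omega$ is $\delta$-balanced, $\delta\le\delta_0$, and $E_N$ is the level closest to $E(\Omega)$, then*
$$E(\Omega)-E_N\le C\delta^{(n+2)/(n+1)}.$$

**Proof of Lemma 4.1.** Write $u_j=u_{\Omega_j}$. The measures $\Delta u_j$ have bounded total variation, so the gradients $\nabla u_j$ are precompact in $L^1$. They are bounded in $L^4$ by (3.11). We may therefore assume that $u_j\to U$ in $H^1$ and that $\lambda_j\to\lambda>0$. Since $F_j\to0$ in $L^1$,
$$\chi_{\Omega_j}\to|\nabla U|^2+\frac{2\lambda}nU\qquad\text{in }L^1.$$
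The limit is a characteristic function. Thus $U$ is Lipschitz and the limit equals $\chi_{\{U>0\}}$.

By (3.11) we can pass to the limit in
$$\tfrac12D^2(u_j^2)=\nabla u_j\otimes\nabla u_j-\frac{\lambda_j}nu_jI+u_jA_j .$$
This gives $D^2U=-\frac\lambda nI$ in $\{U>0\}$. Each component of this set is therefore a ball on which $U$ is a paraboloid. The radius is $n/\lambda$, because $|\nabla U|^2+\frac{2\lambda}nU=1$ there. The condition $\int U=m$ shows that there are finitely many balls, say $N\ge1$, and that $n/\lambda=\rho_N$. ∎

We postpone the proofs of the other two lemmata and show first how the theorem follows.

**Proof of Theorem 2.1.** By (3.4), $\sum_khD_k\le\Lambda$. Replace each $\Omega_k$, $k\ge1$, by the approximating set of Lemma 3.4. That lemma shows that the resulting characteristic functions of $(x,t)$ are bounded in $BV(\mathbb R^n\times(\tau,T))$ for all $0<\tau<T$, uniformly for small $h$. They differ from $\chi_{\Omega^h(t)}(x)$ by $O(h)$ in $L^1$. Hence flat flows exist.

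Fix a flat flow. Limits in $h$ are taken along its defining sequence. By Helly's theorem we may assume that $\mathcal E^h(t)=E(\Omega^h(t))$ converges for every $t$ to a nonincreasing function $\mathcal E(t)$. Let $\mathcal T$ be the set of times at which $\mathcal E$ is continuous and $\Omega^h(t)\to\Omega(t)$. It has full measure. Summing (3.10), we find for $s<t$ in $\mathcal T$ and $0<\varepsilon\le\kappa$ that
$$
|\Omega(t)\triangle\Omega(s)|\le C\varepsilon(t-s)+C\varepsilon^{-1}\big(\mathcal E(s)-\mathcal E(t)\big). \tag{4.1}
$$

Given $T\ge1$, by (3.4) there is a step $k$ with $T<kh\le2T$ and
$$D_k\le2\big(\mathcal E^h(T)-\mathcal E^h(2T)\big)/T. \tag{4.2}$$
Call $\Omega_k$ a *good set*. By Lemma 3.5 it is $\delta$-balanced for every $\delta>C\sqrt{D_k}$, and $D_k\le2\Lambda/T$. Its energy lies between $\mathcal E^h(2T)$ and $\mathcal E^h(T)$.

Letting $T\to\infty$ and using Lemma 4.1, we see that $\mathcal E(t)$ decreases to $E_N$ for some $N$. When $T$ is large and $h$ is small, this $E_N$ is the level closest to the energy of the good set. Put $e(t)=\mathcal E(t)-E_N\ge0$. Lemma 4.3 and (4.2) give, for all large $T$,
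$$e(2T)\le C\big(e(T)/T\big)^\theta,\qquad\theta=\frac{n+2}{2n+2}.$$
Thus $b(T)=T^{(n+2)/n}e(T)$ satisfies $b(2T)\le Cb(T)^\theta$. Since $\theta<1$, the function $b$ is bounded, and
$$e(t)\le C_*t^{-(n+2)/n}. \tag{4.3}$$

Let $s<t\le4s$ be large times in $\mathcal T$, and take $\varepsilon=s^{-(n+1)/n}$ in (4.1). We obtain $|\Omega(t)\triangle\Omega(s)|\le C_*s^{-1/n}$. Sum this along a sequence in $\mathcal T$ whose consecutive ratios lie in $[2,4]$. It follows that there is a set $\Omega_\infty$ with $|\Omega(t)\triangle\Omega_\infty|\le C_*t^{-1/n}$ for $t\in\mathcal T$.

It remains to identify $\Omega_\infty$. Take $s\in\mathcal T\cap(T/2,T)$ and sum (3.10) from time $s$ up to the good step, with the same $\varepsilon$. For small $h$, this shows that the good set is within $C_*T^{-1/n}$ of $\Omega_\infty$ in measure. By Lemma 4.1, $\Omega_\infty$ is an $N$-drop. ∎

The remaining proofs use a mollification. Let $\eta_r$ be a standard radial mollifier supported in $\overline B_r$, and let $\Gamma$ be the fundamental solution of $\Delta$. Put $K_r=\nabla\Gamma-\eta_r*\nabla\Gamma$. Then $\|K_r\|_{L^1}=Cr$, and the derivatives of $K_r$ have Fourier transforms bounded independently of $r$. For every compactly supported distribution $f$,
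$$f-\eta_r*f=K_r*\nabla f, \tag{4.4}$$
where the convolution on the right includes the scalar product.

**Proof of Lemma 4.2.** By (3.11) it suffices to estimate $F_+$. Split
$$uA=\min\{u,r\}A+(u-r)_+A.$$
The first term has squared $L^2$ norm at most $r\delta$. The divergence of the second is $A\nabla u\,\chi_{\{u>r\}}$. Write this field as $X_1+X_2$, where $X_1$ is the part on which $|\nabla u|>2$. On that set $|\nabla u|\le F_-$. By (3.11),
$$\|X_1\|_{L^1}\le\delta\sqrt{\delta/r},\qquad\|X_2\|_{L^2}^2\le4\delta/r .$$

Apply (4.4) to $F+f_1$ and use (3.12). This gives $F=\eta_r*F+\alpha+\beta$, where
$$\alpha=\eta_r*f_1-f_1+K_r*(f_2-2X_1),\qquad\beta=-2K_r*\big(\operatorname{div}(\min\{u,r\}A)+X_2\big).$$
By Young's inequality and Plancherel's theorem,
$$\|\alpha\|_{L^1}\le C(\delta^2+r\delta),\qquad\|\beta\|_{L^2}^2\le Cr\delta,\qquad\|\eta_r*F\|_{L^2}^2\le C\delta^2r^{-n}.$$
Since $F\le1$, we have $F_+\le\min\{|\alpha|,1\}+|\beta|+|\eta_r*F|$. Hence, for $r\le1$,
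$$\int F_+^2\le C(r\delta+\delta^2r^{-n}).$$
Take $r=\delta^{1/(n+1)}$. ∎

To prove Lemma 4.3 we follow the level sets of $u$ from the boundary up to the peaks. Near the peaks the drops are well separated, even if they touch at the base.

**Proof of Lemma 4.3.** Arguing by contradiction, it suffices to prove the estimate for the late terms of a sequence which converges as in Lemma 4.1, with a constant independent of the index. We omit the index.

Put $\varrho=n/\lambda$, so that $\varrho\to\rho_N$. Replace $u$ by $u(\varrho x)/\varrho$ and $\Omega$ by $\Omega/\varrho$. This changes (3.11) and Lemma 4.2 only by constant factors. Now $-\Delta u=n$ in $\Omega$, and
$$u\to U=\sum_{i=1}^N\tfrac12(1-|x-z_i|^2)_+\quad\text{in }H^1,$$
where the balls $B(z_i,1)$ are disjoint. Put $Y=x+\nabla u$, so that $DY=A$ in $\Omega$. For $0\le s<1/2$ define
$$S(s)=|\{u>s\}|,\qquad W(s)=\int(u-s)_+,\qquad \mathcal I(s)=\int(u-s)_+|A|^2,$$
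$$J(s)=(1-2s)S(s)-nW(s).$$
Let $J_*=2\omega_n/(n+2)$, which is the value of $J(0)$ for one unit ball. The main step is to show that
$$J(0)\le NJ_*+C\int F^2+C\delta^2. \tag{4.5}$$

*Step 1. An identity along the level sets.* The function $u$ is real analytic and nonconstant on each component of $\Omega$, so its critical set in $\Omega$ is null. Thus $S$ is absolutely continuous. Write $q=|\nabla u|$. For almost every $s$,
$$-S'=\int_{\{u=s\}}q^{-1},\qquad nS=\int_{\{u=s\}}q,\qquad2\mathcal I=\int_{\{u=s\}}q^3-n(n+2)W .$$
The last formula is (3.14) for $\Psi=q^2+2u$, combined with $\int_{\{u>s\}}q^2=nW$. On $\{u=s\}$ we have $F=1-2s-q^2$. Since $W'=-S$,
$$
2\mathcal I-\int_{\{u=s\}}\frac{F^2}q=(1-2s)^2S'+2n(1-2s)S-n(n+2)W=(1-2s)J'+(n+2)J .
$$
Put $s_r=(1-r^2)/2$, and let $\tau\in(0,1/8)$ be a constant to be chosen in terms of $n$. Multiply the identity by $(1-2s)^{-(n+4)/2}$ and integrate over $(0,s_\tau)$. We obtain
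$$
J(0)\le\tau^{-n-2}J(s_\tau)-2\int_\tau^1\mathcal I(s_r)\,\frac{dr}{r^{n+3}}+\tau^{-n-4}\int F^2. \tag{4.6}
$$

*Step 2. Dry patches inside the drops.* We have $|\nabla u|\le2+F_-$. By (4.4), for fixed $r$,
$$|u-U|\le Cr+o(1)+|K_r|*F_- .$$
Fix $\varepsilon>0$ and let $r$ be a small multiple of $\varepsilon$. Chebyshev's inequality and (3.11) give, for the late terms of the sequence,
$$\int_{\{|u-U|\ge\varepsilon\}}(1+|\nabla u|^4)\le C\delta^2. \tag{4.7}$$

The nonnegative measure $\nu=\Delta u+n$ is carried by $\{u=0\}$. Test it with $\zeta\cdot(\frac1{10}-u)_+$, where $\zeta$ is a cutoff function equal to $1$ on $B(z_i,3/4)$ and supported in $B(z_i,7/8)$. This test function is supported in $\{U-u\ge1/100\}$. So (4.7) gives $\nu(B(z_i,3/4))\le C\delta^2$.

Let $w_i$ solve $-\Delta w_i=n$ in $B(z_i,3/4)$ with boundary values $u$. The field $Y_i=x+\nabla w_i$ is harmonic, and
$$\int_{B(z_i,3/4)}|Y-Y_i|^2=\int_{B(z_i,3/4)}(w_i-u)\,d\nu\le C\delta^2. \tag{4.8}$$
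Expanding $Y_i$ in spherical harmonics, we see that
$$a(r)=r^{-n-2}\sum_i\int_{B(z_i,r)}|Y_i-Y_i(z_i)|^2$$
is nondecreasing on $(0,3/4)$.

*Step 3. The peaks.* Since $\Delta u\ge-n$, the mean value inequality gives $u\le U+o(1)$ uniformly. Thus $\{u>s_\tau\}$ is the union of open sets $O_i$ compactly contained in $B(z_i,2\tau)$. For any point $p$, integration by parts gives
$$
\tau^2|O_i|-n\int_{O_i}(u-s_\tau)=\int_{O_i}|Y-p|^2+\int_{O_i}(\tau^2-|x-p|^2).
$$
The last integral is at most $\int(\tau^2-|x|^2)_+=J_*\tau^{n+2}$. Take $p=Y_i(z_i)$, sum over $i$, and use (4.8). This gives
$$\tau^{-n-2}J(s_\tau)\le NJ_*+2^{n+3}a(2\tau)+C_\tau\delta^2. \tag{4.9}$$

*Step 4. Absorbing the error.* Let $4\tau\le r\le1$. Let $\vartheta$ equal $0$ below $s_r+r^2/8$, equal $1$ above $s_r+r^2/4$, and be linear in between. On $B(z_i,r/2)$ we have $U\ge s_r+3r^2/8$. Within this ball, therefore, $\vartheta(u)=1$ outside the set $\{|u-U|\ge2\tau^2\}$.

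Apply Poincaré's inequality on this ball to $\vartheta(u)Y$. Its gradient is $\vartheta(u)A+\vartheta'(u)Y\otimes\nabla u$, and $\vartheta(u)^2\le8r^{-2}(u-s_r)_+$. By (4.7) and (4.8), both $\vartheta'(u)Y\otimes\nabla u$ and $\vartheta(u)Y-Y_i$ have squared $L^2$ norm at most $C_\tau\delta^2$ on the ball. Since $Y_i(z_i)$ is the mean of $Y_i$, summing over $i$ gives
$$\mathcal I(s_r)\ge c_nr^{n+2}a(r/2)-C_\tau\delta^2\ge c_nr^{n+2}a(2\tau)-C_\tau\delta^2,$$
where $c_n>0$ depends only on $n$. Inserting this and (4.9) in (4.6), we find
$$
J(0)\le NJ_*+\Big(2^{n+3}-2c_n\log\frac1{4\tau}\Big)a(2\tau)+C_\tau\Big(\delta^2+\int F^2\Big).
$$
Choose $\tau$ so small that the coefficient of $a(2\tau)$ is negative. This proves (4.5).

*Step 5. Return to the original scale.* The energy of the original set is $f(\varrho)$, where
$$f(r)=\frac{2nm}r+J(0)r^n.$$
Since $m=\varrho^{n+1}\int u$ and $\int F=J(0)-2\int u$, we have
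$$f'(\varrho)=n\varrho^{n-1}\int F=O(\delta).$$
As $J(0)\to NJ_*>0$, the function $f$ is uniformly convex near $\rho_N$. Hence
$$f(\varrho)\le f(\rho_N)+C\delta^2=E_N+\big(J(0)-NJ_*\big)\rho_N^n+C\delta^2 .$$
The lemma now follows from (4.5) and Lemma 4.2. ∎

## 5. Applications

For a flat flow, let $u(t)$ minimize the Dirichlet integral among the $H^1$ functions of integral $m$ which vanish almost everywhere outside $\Omega(t)$.

**Corollary 5.1.** *As $t\to\infty$ outside a null set of times, $u(t)\to u_{\Omega_\infty}$ in $H^1(\mathbb R^n)$.*

**Proof.** Let $t\in\mathcal T$. A weak limit point of $u_{\Omega^h(t)}$ is admissible in the definition of $u(t)$. Hence
$$\int|\nabla u(t)|^2\le\mathcal E(t)-|\Omega(t)|\to\int|\nabla u_{\Omega_\infty}|^2 .$$
Any weak limit point of $u(t)$ has integral $m$ and vanishes almost everywhere outside $\Omega_\infty$. It has zero trace on each sphere, because the balls touch at only finitely many points. By uniqueness of the minimizer it equals $u_{\Omega_\infty}$. The norms converge, so the convergence is strong. ∎

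The second condition below gives convergence to a single drop for all large volumes, with no star-shapedness or connectedness assumption.

**Corollary 5.2.** *Let $\Omega_0\subset B_{R_0}$. Assume that*
$$E(\Omega_0)<2^{1/(n+1)}E_1\qquad\text{or}\qquad(n+2)m>2^n\omega_nR_0^{n+1}.$$
*Then every flat flow starting from $\Omega_0$ converges to a single ball of radius $\rho_1$, with center in $\overline B_{R_0}$.*

**Proof.** We first show that every center $z$ of $\Omega_\infty$ lies in $\overline B_{R_0}$. Suppose that $|z|>R_0$, and put $e=z/|z|$. Reflect in the plane $x\cdot e=|z|-\varepsilon$, with $\varepsilon>0$ small. By (3.5), the image of the part of $\Omega_\infty$ beyond this plane lies in $\Omega_\infty$, up to a null set. That image contains a neighborhood of the boundary point $z-\rho_Ne$. This is impossible, since the other closed balls meet $\partial B(z,\rho_N)$ in finitely many points.

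Suppose now that $N\ge2$. Then $E(\Omega_0)\ge E_2=2^{1/(n+1)}E_1$. Also $\rho_N\le R_0$, so $\Omega_\infty\subset B_{2R_0}$ and
$$(n+2)m=\rho_N|\Omega_\infty|\le2^n\omega_nR_0^{n+1}.$$
Thus both hypotheses fail. ∎

Our last application concerns smooth solutions. No bound on their geometry is required as $t\to\infty$, apart from confinement to a ball. The case $p=3$ is Tanner's law.

**Corollary 5.3.** *Let $p\ge1$. Let $\Omega(t)$, $t\ge0$, be a smooth solution of (1.1) with the velocity law $V=|\nabla u|^p-1$, and assume that it stays in a fixed ball. Then $|\Omega(t)\triangle\Omega_\infty|\le C_*t^{-1/n}$ for some $N$-drop $\Omega_\infty$.*

**Proof.** Constants may now also depend on $p$ and on the ball. On $\partial\Omega(t)$ put $q=|\nabla u|$ and $v=q^2-1$, so that $\mu=q\,\mathcal H^{n-1}$. By Hadamard's formula,
$$D:=-\frac d{dt}E(\Omega(t))=\int_{\partial\Omega}(q^p-1)(q^2-1)\ge c\int_{\partial\Omega}(q-1)^2(1+q)^p .$$
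Since $\int_{\partial\Omega}q=\lambda|\Omega|\le C$, the perimeter is at most $C(1+D)$. Treating $q\le2$ and $q>2$ separately, we get
$$\int\Phi(v)\,d\mu\le CD,\qquad\int_{\partial\Omega}\big(|V|+(1+q)|v|\big)\le C(\sqrt D+D).$$

Extend $v$ along the normals and cut it off in a sufficiently thin layer. This gives a function $\tilde v$ which satisfies (3.13). The bound (3.1), with $g=1+v$, and the identity (3.17) hold by smoothness. The proof of Lemma 3.5 now shows that $\Omega(t)$ is $\delta$-balanced for every $\delta>C(\sqrt D+D)$.

The bound on $\int_{\partial\Omega}|V|$ gives (4.1) with $\mathcal E(t)=E(\Omega(t))$. The proof of Theorem 2.1 then applies, with good times in place of good steps. ∎
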